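\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\def\dd{\,{\rm d}}
\def\div{\operatorname{div}}
\def\sgn{\operatorname{sgn}}
\def\RR{\mathbb{R}}
\def\rhom{\rho_{\min}}
\def\rhoM{\rho_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of identifiability in chemotaxis]
{A Short Proof of Identifiability for Chemotaxis Models with Volume-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chemotaxis model with volume-filling, the drift of the cells is governed by two
functions of their density, the sensitivity and the production rate of the attractant.
Egger, Pietschmann, and Schlottbom showed that one observed evolution of the density
determines each of them when the other is given, the production rate up to a constant.
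We derive both results from one elementary lemma. Its proof uses the chain rule at a
fixed time and conservation of mass. No elliptic or parabolic regularity theory is needed,
and the results therefore hold for weak solutions on any bounded domain in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the unique determination of the functions $f$ and $g$ in the system
\begin{align}
 \partial_t \rho &= \div (\nabla \rho - f(\rho)\nabla c)
   &&\text{in } \Omega\times (0,T), \label{eq:rho}\\
 -\Delta c + c &= g(\rho)
   &&\text{in } \Omega \times (0,T), \label{eq:c}
\end{align}
with initial value and no-flux conditions
\begin{align}
 \rho(\cdot,0) &= \rho_0 &&\text{in } \Omega, \label{eq:ic}\\
 \partial_n\rho - f(\rho)\partial_n c = \partial_n c &= 0
   &&\text{on } \partial\Omega\times (0,T). \label{eq:bc}
\end{align}
Here cells of density $\rho$ produce a chemical of concentration $c$ at the rate $g(\rho)$
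and follow its gradient with sensitivity $f(\rho)$. Models of this kind go back to
Patlak \cite{Patlak} and to Keller and Segel \cite{KS}. Volume-filling means that $f$
vanishes at a maximal density, which prevents overcrowding; see \cite{HP}.

Suppose that $\rho$ has been observed on $\Omega\times(0,T)$, but $c$ has not.
Two questions arise:
\begin{enumerate}
 \item[(i)] If $g$ is given, does $\rho$ determine $f$?
 \item[(ii)] If $f$ is given, does $\rho$ determine $g$ up to a constant?
\end{enumerate}
The main result of Egger, Pietschmann, and Schlottbom \cite[Theorems~4 and~5]{EPS} is that
both answers are positive on the range of the observed density. Their proofs work with
continuous solutions that have second derivatives in $L^p$, obtained from elliptic and
parabolic $L^p$ theory. For (i), they argue by contradiction on the connected components of
an open set in space-time, return to the parabolic equation to get $\partial_t\rho=0$ there,
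and compare with the initial value. For (ii), they select a component on which all densities
occur, and remove the time dependence of $g_1(\rho)-g_2(\rho)$ by a case distinction and a
continuation argument.

The purpose of this note is to replace both proofs by a single shorter one. For fixed $\rho$,
the flux $f(\rho)\nabla c$ is bilinear in $(f,g)$. Both questions thus ask when the flux
belonging to a pair $(A,B)$ is divergence free, with $(A,B)=(f_1-f_2,g)$ in (i) and
$(A,B)=(f,g_1-g_2)$ in (ii). We show that this forces
\begin{align}\label{eq:idea}
 \int_m^{\rho(x,t)} |A(s)B'(s)| \dd s = 0 \qquad \text{for a.e. } (x,t),
\end{align}
where $m$ is the conserved mean density. The left-hand side turns out to have zero spatial
gradient, and it is then zero because $\rho(\cdot,t)$ cannot lie strictly on one side of its
mean. This removes the need for connected components, for continuation in time, and for any
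continuity or second derivatives of the solution.

Let us indicate which ingredients are known. The passage from a divergence free flux to a
vanishing flux, and from there to $\nabla g(\rho)=0$, is carried out for regular solutions in
\cite{EPS}. The first two steps of our lemma are a weak form of that argument. Weighted
identities of the kind used there are classical in coefficient identification
\cite{Alessandrini,IK}; see \cite[Theorem~1]{Li} for a recent use in chemotaxis. Testing with
the concentration also appears in \cite{FM}, for sensitivities of the form $\rho\tilde f(c)$.
For the Cahn--Hilliard equation, Brunk, Egger, and Habrich \cite[Section~3]{BEH} argue at a
fixed time with smooth solutions. They identify the potential, for a strictly positive
mobility, by showing that a function of the solution has zero gradient, and they identify the
mobility under an observability condition. What we add is the common formulation of (i) and
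(ii), its proof for weak solutions, and the use of the monotone primitive in \eqref{eq:idea},
anchored at the conserved mean.

The text is organized as follows. Section~\ref{sec:prelim} fixes the assumptions and recalls
the chain rule. In Section~\ref{sec:sol}, we define weak solutions and verify that they
conserve mass and stay between $0$ and $1$. Section~\ref{sec:inv} contains the lemma and the
two uniqueness theorems, and we close with some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We fix $T>0$, put $Q=\Omega\times(0,T)$, and write $(\cdot,\cdot)_\Omega$ for the inner
product of scalar or vector valued functions in $L^2(\Omega)$. Elements of
$W^{1,\infty}(\RR)$ are identified with bounded Lipschitz functions.

\begin{assumption}\label{ass} $ $

(A1) $\Omega\subset\RR^d$, $d\ge1$, is bounded, open, and connected.

(A2) $\rho_0$ is measurable and $0\le\rho_0\le1$ in $\Omega$.

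(A3) $f\in W^{1,\infty}(\RR)$, $f(0)=f(1)=0$, and $f>0$ on $(0,1)$.

(A4) $g\in W^{1,\infty}(\RR)$ and $g'\neq0$ a.e.\ on $(0,1)$.
\end{assumption}

Conditions (A3) and (A4) are those of \cite{EPS}; in particular, $g'$ may change sign.
Conditions (A1) and (A2) are weaker than their counterparts there, which also require $d=2$,
$\partial\Omega\in C^{1,1}$, and $\rho_0\in W^{2-2/p,p}(\Omega)$ with $2<p<3$.

We use three standard facts about Sobolev functions on a bounded open set $D$.
The first is the chain rule: if $z\in W^{1,2}(D)$ and $\Phi:\RR\to\RR$ is Lipschitz, then
\begin{align*}
 \Phi(z)\in W^{1,2}(D) \qquad\text{and}\qquad
 \nabla\Phi(z)=\Phi'(z)\nabla z \quad\text{a.e.\ in } D.
\end{align*}
Any Borel representative of $\Phi'$ may be used, since $\nabla z=0$ a.e.\ on the preimage of
a null set; see \cite{MM}, \cite[Theorem~2.1.11]{Ziemer}, and \cite[Theorem~6.19]{LL}.
Second, the product of two functions in $W^{1,2}(D)$ lies in $W^{1,1}(D)$ and obeys the
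product rule, so that it lies in $W^{1,2}(D)$ if both factors are bounded.
Third, a function with zero weak gradient is constant if $D$ is connected.

\section{Weak solutions of the parabolic-elliptic system}\label{sec:sol}

By a weak solution of \eqref{eq:rho}--\eqref{eq:bc} we mean a pair
\begin{align*}
 \rho\in W^{1,2}(Q)\subset C([0,T];L^2(\Omega)), \qquad c\in L^2(0,T;W^{1,2}(\Omega)),
\end{align*}
such that $\rho(0)=\rho_0$ and, for a.e.\ $t\in(0,T)$ and all $\phi\in W^{1,2}(\Omega)$,
\begin{align}
 (\partial_t\rho,\phi)_\Omega+(\nabla\rho,\nabla\phi)_\Omega
   &=(f(\rho)\nabla c,\nabla\phi)_\Omega, \label{eq:w1}\\
 (\nabla c,\nabla\phi)_\Omega &=(g(\rho)-c,\phi)_\Omega. \label{eq:w2}
\end{align}
We denote the essential infimum and supremum of $\rho$ over $Q$ by $\rhom$ and $\rhoM$.

The uniqueness theorems of \cite{EPS} concern solutions with
$\rho\in L^p(0,T;W^{2,p}(\Omega))\cap W^{1,p}(0,T;L^p(\Omega))$, continuous on $\overline Q$,
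and $c\in L^\infty(0,T;W^{2,p}(\Omega))$, where $p>2$. By Green's formula these are weak
solutions, and for them $\rhom$ and $\rhoM$ are the minimum and maximum over $\overline Q$.
Our statements, which hold for all weak solutions, therefore contain those of \cite{EPS}.
No existence or uniqueness theorem for the forward problem enters the proofs.

Since (A3) and (A4) give non-degeneracy only on $(0,1)$, we have to know that $\rho$ stays in
$[0,1]$. For regular solutions this is shown in \cite{HP} and \cite[Lemma~3]{EPS}. The usual
argument with a smoothed sign function also covers weak solutions.

\begin{lemma}[Mass and bounds]\label{lem:bounds} $ $\\
Let (A1)--(A4) hold and let $(\rho,c)$ be a weak solution. Then the mean of $\rho(t)$ over
$\Omega$ does not depend on $t$, and $0\le\rho\le1$ a.e.\ in $Q$.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:w1} with $\phi=1$. For the second, let
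$w=(\rho-1)_+-(-\rho)_+$ and $L=\|f'\|_{L^\infty(\RR)}$. Where $w\ne0$, the first derivatives
of $w$ and $\rho$ agree, and $|f(\rho)|\le L|w|$ because $f(0)=f(1)=0$. Elsewhere the
derivatives of $w$ vanish a.e. We take $\phi=\tanh(kw)$, $k>0$, in \eqref{eq:w1} and drop the
non-negative diffusion term, which gives
\begin{align*}
 \int_0^t (\partial_t w,\tanh(kw))_\Omega \dd s
 \le L\int_Q \frac{k|w|}{\cosh^2(kw)}\,|\nabla c|\,|\nabla w| \dd(x,s).
\end{align*}
The fraction is at most $1$ and tends to $0$ pointwise as $k\to\infty$, while
$\tanh(kw)\,\partial_t w\to\partial_t|w|$. By dominated convergence and (A2), we get
$\|w(t)\|_{L^1(\Omega)}\le\|w(0)\|_{L^1(\Omega)}=0$.
\end{proof}

\section{Uniqueness for the inverse problems}\label{sec:inv}

Both identification results are instances of the following lemma. It requires no sign
condition on $A$ or $B'$, and no evolution equation for $\rho$.

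\begin{lemma}[Divergence free fluxes]\label{lem:key} $ $\\
Let (A1) hold, let $A,B\in W^{1,\infty}(\RR)$, and let $\rho\in W^{1,2}(Q)$ have the same
spatial mean $m$ at all times. Suppose that for a.e.\ $t$ there is $u\in W^{1,2}(\Omega)$ with
\begin{align}
 (A(\rho)\nabla u,\nabla\phi)_\Omega&=0, \label{eq:k1}\\
 (\nabla u,\nabla\phi)_\Omega&=(B(\rho)-u,\phi)_\Omega \label{eq:k2}
\end{align}
for all $\phi\in W^{1,2}(\Omega)$. Then $AB'=0$ a.e.\ on $(\rhom,\rhoM)$.
\end{lemma}
\begin{proof}
Fix such a time $t$, with $\rho(t)\in W^{1,2}(\Omega)$, and put $a=A(\rho)$ and
$v=B(\rho)-u$. Both lie in $W^{1,2}(\Omega)$, and $a$ is bounded. Pointwise identities are
meant a.e.\ in $\Omega$.

\emph{Step 1: $a\nabla u=0$.}
For $\psi\in C_c^\infty(\Omega)$, we test \eqref{eq:k2} with $a\psi$ and subtract
\eqref{eq:k1} tested with $\psi$. Since $\psi$ is arbitrary, we find
\begin{align}\label{eq:point}
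 \nabla a\cdot\nabla u=av,
\end{align}
and multiplication by $\sgn a$ gives $\nabla|a|\cdot\nabla u=|a|v$. Testing \eqref{eq:k2}
with $|a|\tanh u$ thus yields
\begin{align*}
 \int_\Omega \frac{|a|\,|\nabla u|^2}{\cosh^2u}\dd x
 =\int_\Omega\big(|a|v-\nabla|a|\cdot\nabla u\big)\tanh u\dd x=0 .
\end{align*}

\emph{Step 2: $a\nabla B(\rho)=0$.}
Multiplying \eqref{eq:point} by $a$ and using Step~1, we get $a^2v=0$, that is, $av=0$. Hence
\begin{align*}
 0=a\nabla(av)=av\,\nabla a+a^2\nabla B(\rho)-a^2\nabla u=a^2\nabla B(\rho).
\end{align*}

\emph{Step 3: Conclusion.}
The function
\begin{align*}
 H(r)=\int_m^r|A(s)B'(s)|\dd s
\end{align*}
is Lipschitz, non-decreasing, and independent of $t$. By the chain rule and Step~2, we have
$|\nabla H(\rho)|=|a\nabla B(\rho)|=0$, so $H(\rho)$ is constant on $\Omega$. It is
non-positive on $\{\rho\le m\}$ and non-negative on $\{\rho\ge m\}$. Both sets have positive
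measure, as $m$ is the mean of $\rho$, and so the constant is zero.

This holds for a.e.\ $t$, hence $H(\rho)=0$ a.e.\ in $Q$. The zero set of $H$ is an interval
by monotonicity, and it must therefore contain $(\rhom,\rhoM)$. Thus $|AB'|=H'=0$ a.e.\ on
$(\rhom,\rhoM)$.
\end{proof}

\subsection{Identification of $f$}
Let $(\rho_i,c_i)$, $i=1,2$, be weak solutions for the parameters $(f_i,g)$.
The answer to question (i), cf.\ \cite[Theorem~4]{EPS}, reads as follows.

\begin{theorem}\label{thm:f}
Assume (A1), (A2), (A4), and (A3) for $f_1$ and $f_2$. If $\rho_1=\rho_2=:\rho$ a.e.\ in $Q$,
then
\begin{align*}
 f_1=f_2\quad\text{on }(\rhom,\rhoM).
\end{align*}
\end{theorem}
\begin{proof}
Testing the difference of the two equations \eqref{eq:w2} with $c_1-c_2$ shows that
$c_1=c_2$. Put
\begin{align*}
 A=f_1-f_2,\qquad B=g,\qquad u=c_1 .
\end{align*}
The difference of the two equations \eqref{eq:w1} is then \eqref{eq:k1}, and \eqref{eq:w2} is
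\eqref{eq:k2}. By Lemmas~\ref{lem:bounds} and~\ref{lem:key}, we have $(f_1-f_2)g'=0$ a.e.\ on
$(\rhom,\rhoM)\subset(0,1)$. The claim follows from (A4) and the continuity of $f_1-f_2$.
\end{proof}

\subsection{Identification of $g$}
Now let $(\rho_i,c_i)$, $i=1,2$, be weak solutions for the parameters $(f,g_i)$.
The same reasoning answers question (ii); cf.\ \cite[Theorem~5]{EPS}.

\begin{theorem}\label{thm:g}
Assume (A1)--(A3), and (A4) for $g_1$ and $g_2$. If $\rho_1=\rho_2=:\rho$ a.e.\ in $Q$, then
there is $C\in\RR$ with
\begin{align*}
 g_1=g_2+C\quad\text{on }(\rhom,\rhoM).
\end{align*}
The density carries no information about $C$.
\end{theorem}
\begin{proof}
Put
\begin{align*}
 A=f,\qquad B=g_1-g_2,\qquad u=c_1-c_2 .
\end{align*}
Taking differences in \eqref{eq:w1} and \eqref{eq:w2} gives \eqref{eq:k1} and \eqref{eq:k2}.
By Lemmas~\ref{lem:bounds} and~\ref{lem:key}, we have $f\cdot(g_1-g_2)'=0$ a.e.\ on
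$(\rhom,\rhoM)\subset(0,1)$. Since $f>0$ on this interval, the Lipschitz function $g_1-g_2$
is constant there. Finally, replacing $(g,c)$ by $(g+C,c+C)$ leaves
\eqref{eq:w1}--\eqref{eq:w2} unchanged for every $C$.
\end{proof}

\begin{remark}[parabolic--parabolic case]
An extension to the equation $\partial_tc-\Delta c+c=g(\rho)$ in place of \eqref{eq:c} is
anticipated in \cite[Remark~6]{EPS}. Both theorems indeed hold for weak solutions of that
system if $\rho$ is continuous in $Q$ and $c_1,c_2\in W^{1,2}(Q)$ have the same initial value.
Lemma~\ref{lem:bounds} does not use the equation for $c$. Step~1 only needs
$v\in L^2(\Omega)$, so it applies with $v=B(\rho)-u-\partial_tu$ and gives $\nabla u=0$ on
the open set $\{A(\rho)\ne0\}\subset Q$. On this set
$\nabla B(\rho)=(\partial_t-\Delta+1)\nabla u=0$ in the sense of distributions, which
replaces Step~2. Step~3 is unchanged. In Theorem~\ref{thm:f}, the equality $c_1=c_2$ follows
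from the same test after integration in time, and in Theorem~\ref{thm:g} the shift of $c$
becomes $C(1-e^{-t})$.
\end{remark}

\section{Conclusion \& Open Problems}

The two identifiability theorems of \cite{EPS} follow from the single relation $AB'=0$ on the
range of the density. Assumption (A4) cancels one factor in the first theorem, and assumption
(A3) cancels the other in the second. In deriving this relation, different times are linked
only by conservation of mass.

The argument does not settle the simultaneous identification of $f$ and $g$, which was raised
in \cite{EPS}. The difference of the fluxes is then a sum of two bilinear terms, to which
Lemma~\ref{lem:key} does not apply. As in the Cahn--Hilliard setting \cite{BEH}, one can at
best expect uniqueness up to the transformations $(f,g)\mapsto(f/\lambda,\lambda g+C)$ with
$\lambda>0$, which preserve $\rho$. Stability under noise in the data has not been considered
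here either.

\begin{thebibliography}{99}

\bibitem{Alessandrini}
G.~Alessandrini.
An identification problem for an elliptic equation in two variables.
\emph{Ann. Mat. Pura Appl. (4)}, 145:265--295, 1986.

\bibitem{BEH}
A.~Brunk, H.~Egger, and O.~Habrich.
On uniqueness and stable estimation of multiple parameters in the Cahn--Hilliard equation.
\emph{Inverse Problems}, 39, 2023. arXiv:2208.10201.

\bibitem{EPS}
H.~Egger, J.-F. Pietschmann, and M.~Schlottbom.
Identification of chemotaxis models with volume-filling.
\emph{SIAM J. Appl. Math.}, 75(2):275--288, 2015.
Statements and proofs are cited from the version arXiv:1404.7780.

\bibitem{FM}
K.~R. Fister and M.~L. McCarthy.
Identification of a chemotactic sensitivity in a coupled system.
\emph{Math. Med. Biol.}, 25:215--232, 2008. arXiv:0707.2417.

\bibitem{HP}
T.~Hillen and K.~Painter.
Global existence for a parabolic chemotaxis model with prevention of overcrowding.
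\emph{Adv. in Appl. Math.}, 26:280--301, 2001.

\bibitem{IK}
K.~Ito and K.~Kunisch.
On the injectivity and linearization of the coefficient-to-solution mapping for elliptic
boundary value problems.
\emph{J. Math. Anal. Appl.}, 188:1040--1066, 1994.

\bibitem{KS}
E.~F. Keller and L.~A. Segel.
Initiation of slime mold aggregation viewed as an instability.
\emph{J. Theoret. Biol.}, 26:399--415, 1970.

\bibitem{Li}
Y.~Li, L.~Qiu, M.~Tang, H.~Yu, S.~Yu, and S.~Zheng.
Recovering the spatiotemporally dependent diffusion and advection coefficients in a
pathway-based Keller--Segel model.
arXiv:2609.23364, 2026.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
\emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{MM}
M.~Marcus and V.~J. Mizel.
Absolute continuity on tracks and mappings of Sobolev spaces.
\emph{Arch. Rational Mech. Anal.}, 45:294--320, 1972.

\bibitem{Patlak}
C.~S. Patlak.
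Random walk with persistence and external bias.
\emph{Bull. Math. Biophys.}, 15:311--338, 1953.

\bibitem{Ziemer}
W.~P. Ziemer.
\emph{Weakly Differentiable Functions}. Springer, 1989.

\end{thebibliography}

\end{document}
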